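\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\QD}{(\mathcal{QD})}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
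\DeclareMathOperator{\Inndiag}{Inndiag}
\DeclareMathOperator{\Outdiag}{Outdiag}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\PSO}{PSO}
\DeclareMathOperator{\POm}{P\Omega}

\title[Quillen's dimension in odd characteristic]{Groups of Lie type in odd characteristic and Quillen's dimension at the prime $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite group has the Quillen dimension property at $p$ if its poset of nontrivial elementary abelian $p$-subgroups has non-zero rational homology in the top degree.
For $p=2$, we determine exactly which $2$-extensions of the finite simple groups of Lie type in odd characteristic, classical or exceptional, have this property.
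All failures occur over the fields with $3$, $5$ and $9$ elements.

For the exceptional groups there are fourteen failures.
This settles the five cases left open by K.I. Piterman, and shows that six groups of types $E_6$ and $E_7$ must be added to his list of exceptions.
\end{abstract}

\maketitle

\section{Introduction}

The $p$-subgroup posets of a finite group $G$ were brought into group theory by Brown \cite{Brown} and Quillen \cite{Qui78}.
Quillen worked with the poset $\A_p(G)$ of nontrivial elementary abelian $p$-subgroups, and conjectured that it is contractible only if $O_p(G)\neq 1$.
For a solvable group with $O_p(G)=1$ he found non-zero homology in the top degree $m_p(G)-1$, where $m_p(G)$ is the $p$-rank.
Aschbacher and Smith \cite{AS93} named this the \emph{Quillen dimension property}, $\QD_p$.
Their approach to the conjecture rests on a list, for odd $p$, of the $p$-extensions of simple groups that might fail $\QD_p$.
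Here a \emph{$p$-extension} of a simple group $L$ is a group $LB\leq\Aut(L)$ with $B$ an elementary abelian $p$-group, possibly trivial, and $B\cap L=1$.
Their reduction was extended in \cite{PS}, and the unitary groups on their list were treated by D\'iaz Ramos \cite{DR}.

The construction of such a list for $p=2$ was begun by Piterman.
Theorem 1.1 of \cite{Pit} asserts $\QD_2$ for all but nine $2$-extensions of exceptional groups in odd characteristic.
Four of the nine are shown there to fail $\QD_2$, and five are left open.
Among the classical groups, that article settles $\PSL_2(q)$ and $\PSL_3^\pm(q)$, and some extensions of $\PSL_n(q)$ with $n$ odd.
More recently, Piterman \cite{Pit26} reduced Quillen's conjecture at $p=2$ to classical components in characteristic at least $5$, and a preprint of OpenAI \cite{OAI} presents a proof of the full conjecture.
For $p=2$, that proof uses cycles which need not lie in the top degree, and it expressly does not assert a general dimension property.

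In this article we obtain the exact list at $p=2$ for all groups of Lie type in odd characteristic.
We regard $\PSL_2(q)$, $\PSp_4(q)$ and $\PSL_4^\pm(q)$ only as orthogonal groups, of dimensions $3$, $5$ and $6$.
With this convention, the simple groups other than ${}^3D_4(q)$ fall into two classes:
\begin{itemize}
\item[$\mathcal L_1$:] the linear and unitary groups, $E_6(q)$ and ${}^2E_6(q)$;
\item[$\mathcal L_2$:] the orthogonal and symplectic groups, $G_2(q)$, ${}^2G_2(q)'$, $F_4(q)$, $E_7(q)$ and $E_8(q)$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $L$ be a finite simple group of Lie type over $\FF_q$, with $q$ odd, and let $G$ be a $2$-extension of $L$.
Then $G$ fails $\QD_2$ if and only if one of the following holds:
\begin{enumerate}
\item $q=3$, and either $L\in\mathcal L_2$, or $L\in\mathcal L_1$ and $G$ contains a graph involution;
\item $q=9$, and either $L\in\mathcal L_2$ and $G$ contains a field or graph-field involution, or $L\in\mathcal L_1$ and $G$ contains both a field involution and a graph involution;
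\item $q=5$, and either $G=\PSp_8(5)$, or $L=\POm(V)$ is orthogonal and $G$ contains no $\Aut(L)$-conjugate of $\PSO(V)$.
\end{enumerate}
\end{theorem}

For the exceptional groups this reads as follows, with $\phi$ a field involution and $\gamma$ a graph involution.

\begin{corollary}\label{cor:exc}
The $2$-extensions of exceptional simple groups of Lie type in odd characteristic that fail $\QD_2$ are precisely
\begin{gather*}
{}^2G_2(3)',\quad G_2(3),\quad G_2(3).2,\quad G_2(9)\gen\phi,\\
F_4(3),\quad F_4(9)\gen\phi,\quad E_8(3),\quad E_8(9)\gen\phi,\\
E_6(3)\gen\gamma,\quad {}^2E_6(3)\gen\gamma,\quad E_6(9)\gen{\gamma,\phi},\quad E_7(3),\quad E_7(3).2,\quad E_7(9)\gen\phi.
\end{gather*}
\end{corollary}

The failures in the first row are due to Piterman.
The second row consists of four of his open cases; the fifth, ${}^3D_4(9)\gen\phi$, satisfies $\QD_2$.
The six groups in the last row are counterexamples to Theorem 1.1 of \cite{Pit} as stated.
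The discrepancy comes from the parabolic subgroups used there for $E_6$ and $E_7$ (see Remark \ref{rem:parabolic}).
Our proof does not use that theorem, and it confirms it in characteristic at least $5$.

If $G$ is almost simple with socle $L$ and $E\leq G$ realises its $2$-rank, then $LE$ is a $2$-extension of $L$ with the same $2$-rank as $G$.
Hence we also get:

\begin{corollary}
An almost simple group whose socle is of Lie type over $\FF_q$, with $q$ odd and $q\neq3,5,9$, satisfies $\QD_2$.
\end{corollary}

By Theorem \ref{thm:main}, each excluded value of $q$ gives infinitely many failures.

Our cycles for the classical groups are built on frames, that is, decompositions into lines, as in \cite{DR,OAI}.
Two ideas used here appear in \cite{OAI}.
One is to count cycles on frames through a Lie superalgebra, using the Poincar\'e--Birkhoff--Witt theorem and an inequality of Golod--Shafarevich type \cite{GS}.
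The other is to adjoin automorphisms by counting equations.
Accordingly, in characteristic at least $5$ our cycles for the classical groups overlap with those constructed there.
The estimate we need, Theorem \ref{thm:frames}, applies to any set of lines that gives at least two frames in each relevant plane.
We prove it by deforming the relations, in the spirit of Anick's strongly free sets \cite{Anick}.
For the exceptional groups we follow the strategy of \cite{Pit} and pass to subgroups of the same $2$-rank.
The failures are proved by examining which subgroups of maximal rank can share a hyperplane.

Sections 2 and 3 contain the background and the homological tools, and Section 4 deals with frames.
Theorem \ref{thm:main} is proved for the classical groups in Section 5 and for the exceptional groups in Section 6.
Homology has rational coefficients, and automorphisms are named as in \cite[Def.~2.5.13]{GLS}.
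No computer calculations are used.

\section{Preliminaries}

We work in the augmented chain complex of $\A_2(G)$, with boundary $\partial$.
A \emph{flag of rank $m$} is a chain $E_1<\dots<E_m$ in $\A_2(G)$ with $|E_i|=2^i$.

\begin{definition}
Let $Z_m(G)$ be the space of cycles that are combinations of flags of rank $m$.
For $E$ elementary abelian of rank $m\geq1$, let $\St(E)$ be the space of those combinations of flags ending in $E$ whose boundary does not involve the vertex $E$.
Let $\St(1)=\QQ$ be spanned by the empty flag.
\end{definition}

The space $\St(E)$ is the Steinberg module of $\GL(E)$, of dimension $2^{\binom m2}$.
For $\xi\in\St(E)$ we have $\partial\xi=\sum_F\partial_F\xi$, where $F$ runs over the hyperplanes of $E$ and $\partial_F\xi\in\St(F)$.
Note that $\partial$ is injective on $\St(E)$ if $E\neq1$.

Every $\zeta\in Z_m(G)$ is a sum of components $\zeta_E\in\St(E)$, and its \emph{support} is the set of $E$ with $\zeta_E\neq0$.
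Clearly,
\begin{equation}\label{eq:second}
\text{if $\partial_F\zeta_E\neq0$, then $F$ lies in a second member of the support of $\zeta$.}
\end{equation}
There are no boundaries in the top degree, so $G$ satisfies $\QD_2$ if and only if $Z_{m_2(G)}(G)\neq0$.

The next facts come from \cite{Qui78,AS93} and are collected in \cite[Section 3]{Pit}.
We use them freely.

\begin{lemma}\label{lm:known}
A group $G$ satisfies $\QD_2$ in each of these situations:
\begin{enumerate}
\item a subgroup of the same $2$-rank satisfies $\QD_2$;
\item $G$ is a direct product of groups satisfying $\QD_2$;
\item a quotient of $G$ by a normal subgroup of odd order satisfies $\QD_2$;
\item $G$ is solvable and $O_2(G)=1$.
\end{enumerate}
\end{lemma}

For the exceptional groups we need two further results.

\begin{theorem}[Cohen--Seitz \cite{CS}]\label{thm:CS}
Let $\GG$ be an adjoint simple algebraic group of exceptional type and rank $l$ over an algebraically closed field of odd characteristic.
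Its $2$-rank is $l$ in type $E_6$ and $l+1$ otherwise.
Its elementary abelian $2$-subgroups of maximal rank are all conjugate.
\end{theorem}

\begin{proposition}[{\cite[Prop.~4.9.1]{GLS}}]\label{prop:field}
Let $t$ be a field or graph-field involution of a simple group $L$ of Lie type.
All involutions in the coset $\Inndiag(L)t$ are $\Inndiag(L)$-conjugate.
The centraliser of $t$ in $\Inndiag(L)$ is the inner-diagonal group of the corresponding subfield or twisted group.
\end{proposition}

\section{Tools to achieve or rule out $\QD_2$}

If $E=B\times D$, the shuffle product of flags $(B_i)$ and $(D_j)$ is the signed sum of all flags of $E$ made of subgroups $B_iD_j$, where $B_0=D_0=1$.
It gives a bilinear map $\St(B)\times\St(D)\to\St(E)$, written $\beta*\delta$, and it satisfies $\partial(\beta*\delta)=\partial\beta*\delta\pm\beta*\partial\delta$.

\begin{lemma}\label{lm:split}
Let $D\leq E$ be elementary abelian $2$-groups.
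Then $\St(E)=\bigoplus_B\St(B)*\St(D)$, where $B$ runs over the complements to $D$, and each summand is isomorphic to $\St(B)\otimes\St(D)$.
Every non-zero $\xi\in\St(E)$ involves a flag through a complement to $D$.
In particular, the hyperplanes $F$ with $\partial_F\xi\neq0$ intersect trivially.
\end{lemma}

\begin{proof}
The only complement to $D$ that occurs in $\beta*\delta$ is $B$, and the flags through $B$ recover $\beta\otimes\delta$.
So $\bigoplus_B\St(B)\otimes\St(D)$ embeds in $\St(E)$, and its elements are detected by flags through complements.
If $D$ and $B$ have ranks $d$ and $k$, its dimension is $2^{dk+\binom k2+\binom d2}=\dim\St(E)$.
For the last assertion take $|D|=2$.
\end{proof}

The next lemma is a form of the usual passage to a link; compare \cite{SW,OAI}.

\begin{lemma}\label{lm:link}
\begin{enumerate}
\item Let $E$ be in the support of $\zeta\in Z_m(G)$, and let $D\leq E$ have rank $d$.
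Then $Z_d(C_G(B)/B)\neq0$ for some complement $B$ to $D$ in $E$.
\item Let $G_0\trianglelefteq G$ have index $2^k$.
If $m_2(G_0)\leq d$ and $Z_{d+k}(G)\neq0$, then $Z_d(C_{G_0}(B))\neq0$ for some elementary abelian complement $B$ to $G_0$.
In particular, $G_0$ and $C_{G_0}(B)$ have $2$-rank $d$ and satisfy $\QD_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lm:split}, some flag of $\zeta_E$ passes through a complement $B$.
Keep the flags of $\zeta$ that agree with it up to $B$, and divide their later terms by $B$.
The result is a non-zero cycle, which proves (1).
For (2), take $D=E\cap G_0$.
It must have rank $d$, so $B$ complements $G_0$ and $C_G(B)=C_{G_0}(B)\times B$.
\end{proof}

We now give a criterion for enlarging cycles.

\begin{lemma}\label{lm:glue}
Let $\EE$ be a non-empty set of elementary abelian $2$-subgroups of $G$ of rank $d+k\geq2$.
Suppose that each $E\in\EE$ has a specified subgroup $D(E)$ of rank $d$, and that each such subgroup $D$ has a specified subspace $\Lambda(D)\subseteq\St(D)$ of a fixed dimension $\lambda>0$.
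Assume:
\begin{itemize}
\item[(a)] For each subgroup $B$, with $\EE_B=\{E\in\EE: E=B\times D(E)\}$, the cycles in $\bigoplus_{E\in\EE_B}\Lambda(D(E))$ form a space $Z(B)$ of dimension at least $2^{-d}\lambda|\EE_B|$.
\item[(b)] For each $E\in\EE$, all but at most one of the hyperplanes of $E$ containing $D(E)$ lie in a second member $E'\in\EE$ with $D(E')=D(E)$.
\end{itemize}
Then $Z_{d+k}(G)\neq0$.
\end{lemma}

Condition (a) is automatic if $d=0$, and (b) is automatic if $k\leq1$.

\begin{proof}
For $k=0$ this is (a), so let $k\geq1$ and put $c=2^{\binom{k-1}2+d(k-1)}\lambda$.
Since $\sum_B|\EE_B|=2^{dk}|\EE|$, Lemma \ref{lm:split} shows that $Z'=\bigoplus_B\St(B)*Z(B)$ has dimension at least $2^{k-1}|\EE|c$.

Consider the pairs $(F,D)$ such that $D=D(E)\leq F$ and $F$ is a hyperplane of $E$, for some $E\in\EE$.
By (b), their number is at most $|\EE|\bigl(1+(2^k-2)/2\bigr)=2^{k-1}|\EE|$.
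Each pair gives a $c$-dimensional subspace $\bigoplus_{B'}\St(B')*\Lambda(D)$ of $\St(F)$, where $B'$ runs over the complements to $D$ in $F$.
The boundary maps $Z'$ into the sum of these subspaces.

If $\partial$ were injective on $Z'$, it would map onto this sum.
Some non-zero element of a single $\St(F)$ would then be a boundary, hence a cycle.
This is impossible since $F\neq1$.
\end{proof}

\section{Cycles on frames}

Let $W$ be a non-degenerate orthogonal or hermitian space of dimension $n\geq3$ over a finite field $\FF$ of odd order.
A \emph{frame} of a subspace is a set of pairwise orthogonal non-degenerate lines that span it.
It is a \emph{$\PP$-frame} if its lines belong to a given set $\PP$.

The sign changes on the lines of a frame $f$ of $W$ give a subgroup $D_f$ of rank $n-1$ in the projective isometry group.
Each partition of $f$ defines a subgroup of $D_f$, made of the sign changes constant on its blocks.
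Let $\Lambda(D_f)\subseteq\St(D_f)$ consist of the elements that involve only these subgroups.
This is the top homology of the partition lattice, of dimension $(n-1)!$ (see \cite{Stanley}).

\begin{theorem}\label{thm:frames}
Suppose that no plane of $W$ has exactly one $\PP$-frame, and let $\nu$ be the number of $\PP$-frames of $W$.
Then the cycles in $\bigoplus_f\Lambda(D_f)$, with $f$ running over these frames, form a space of dimension at least $2^{1-n}(n-1)!\,\nu$.
\end{theorem}

\begin{proof}
Let $\mathcal M$ be the commutative monoid formed by the non-degenerate subspaces of $W$ and an absorbing element $\infty$.
The sum of two subspaces is their direct sum if they are orthogonal, and $\infty$ otherwise.
Our algebras will be $\mathcal M$-graded.
We ignore their components of degree $\infty$, so Hilbert series lie in $\mathbb Z[\mathcal M]/(\infty)$.

Let $X=\bigoplus_{a\in\PP}X_a$ be a finite-dimensional odd vector space, and let $\mathfrak F(X)$ be the free Lie superalgebra on it.
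Given subspaces $R_P\subseteq\mathfrak F(X)_P$ for the planes $P$, let $\LL(X,R)$ be the quotient by the ideal they generate, and let $\UU(X,R)$ be its enveloping algebra.
We write $\LL$ and $\UU$ when $X_a=\QQ a$ and $R_P$ is spanned by
\[ r_P=\sum_{\{a,b\}}[a,b]=\sum_{\{a,b\}}(ab+ba),\]
the sum being over the $\PP$-frames of $P$.
Let $\nu_P$ be the number of these frames.

\smallskip
\emph{Step 1: the space of cycles has dimension at least $\dim\LL_W$.}
For an ordered $\PP$-frame $\mathbf a=(a_1,\dots,a_n)$, let $s_i$ be the change of sign on $a_1,\dots,a_i$, and put
\[ \psi(\mathbf a)=\sum_{\pi\in\mathrm{Sym}_{n-1}}\sgn(\pi)\bigl(\gen{s_{\pi1}}<\gen{s_{\pi1},s_{\pi2}}<\cdots\bigr)\in\Lambda(D_{\mathbf a}).\]
Its boundary is an alternating sum of the analogous chains with one $s_i$ omitted.
The $i$th of these does not depend on the ordered frame chosen in the plane $a_i+a_{i+1}$.
Hence every linear form $\varphi$ on $\UU_W$ gives a cycle $\sum_{\mathbf a}\varphi(a_1\cdots a_n)\psi(\mathbf a)$.

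Let $(b_1,\dots,b_n)$ be an ordered $\PP$-frame, with reflections $z_1,\dots,z_n$.
The flag $\gen{z_n}<\dots<\gen{z_n,\dots,z_2}$ occurs in $\psi(\mathbf a)$ exactly when $\mathbf a$ arises from $b_1$ by adding $b_2,\dots,b_n$ successively at either end.
Adding $b_j$ on the left contributes the sign $+1$, and adding it on the right contributes $(-1)^j$.
So the coefficient of this flag in our cycle is $\varphi([b_n,[\dots,[b_2,b_1]]])$.
These brackets span $\LL_W$, which embeds in $\UU_W$.
Step 1 follows.

\smallskip
\emph{Step 2: if $\dim X_a=M_++M_-$ for all $a$ and $\dim R_P\leq2\nu_PM_+M_-$ for all $P$, then}
\[ \dim\LL(X,R)_W\geq(n-1)!\,\nu\,(M_+^n+M_-^n).\]
We may extend scalars to $\mathbb C$ and enlarge each $R_P$ to dimension $2\nu_PM_+M_-$.
Then $R$ is a point of a product of Grassmannians, which is irreducible.

Split $X_a=X_a^+\oplus X_a^-$, with summands of dimensions $M_\pm$.
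A special point $R^0$ is given by $R_P^0=\bigoplus[X_a^+,X_b^-]$, summed over the ordered $\PP$-frames $(a,b)$ of $P$.
Outside degree $\infty$ we have $\LL(X,R^0)=\mathfrak F(X^+)\times\mathfrak F(X^-)$.
Its component of degree $W$ has dimension $(n-1)!\,\nu\,(M_+^n+M_-^n)$.
The series of $\UU(X,R^0)$ is $u^0=(1-x_+)^{-1}(1-x_-)^{-1}$, where $x_\pm$ is the series of $X^\pm$.

Every $R$ has series $x_+x_-$.
If $U=\UU(X,R)$ has series $u$, the exact sequence
\[ U\otimes R\to U\otimes X\to U\to\mathbb C\to0\]
gives $u(1-x_+)(1-x_-)\geq1$ coefficientwise.
Since $u^0$ has non-negative coefficients, $u\geq u^0$.

The dimensions of the components of $\UU(X,R)$ and $\LL(X,R)$ are upper semicontinuous in $R$.
So they all attain their minima at a common point $R^1$, and there $u=u^0$.
By the Poincar\'e--Birkhoff--Witt theorem, $\dim\UU(X,R)_S$ is the sum of $\prod_i\dim\LL(X,R)_{S_i}$ over the unordered orthogonal decompositions $\{S_i\}$ of $S$.
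Thus $u$ determines the series of $\LL(X,R)$ recursively.
It follows that $\dim\LL(X,R^0)_W=\dim\LL(X,R^1)_W$ is the minimum, as claimed.

\smallskip
\emph{Step 3: amplification.}
Fix $e\geq1$ and put $M=|\FF|^e$.
For a subspace $S$, let $X_S$ be the vector space with basis the set $S^e$.
For orthogonal $S$ and $S'$, addition gives isomorphisms $X_S\otimes X_{S'}\cong X_{S\oplus S'}$, which are associative and commutative.
Take $X=\bigoplus_{a\in\PP}X_a$.
Then $\mathfrak F(X)_S$ is the degree $S$ component of the free Lie superalgebra on $\PP$, tensored with $X_S$, and this identification respects brackets.
With $R'_P=r_P\otimes X_P$ we therefore get $\LL(X,R')_W\cong\LL_W\otimes X_W$.

Put $M_\pm=(M\pm1)/2$.
If $R'_P\neq0$ then $\nu_P\geq2$, so $\dim R'_P-1=M^2-1\leq2\nu_PM_+M_-$.
Step 2 applies once each non-zero $R'_P$ is replaced by a hyperplane.
This removes one relation per plane, so it raises the dimension in degree $W$ by at most $CM^{n-2}$, with $C$ independent of $e$.
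Hence
\[ M^n\dim\LL_W+CM^{n-2}\geq(n-1)!\,\nu\,(M_+^n+M_-^n).\]
Divide by $M^n$, let $e\to\infty$, and apply Step 1.
\end{proof}

In an orthogonal space, the \emph{type} of a non-degenerate line is the square class of the norms of its non-zero vectors.
A non-degenerate hermitian plane over $\FF_{s^2}$ has $(s^2-s)/2$ frames, and an orthogonal one over $\FF_s$ has $(s\pm1)/2$.
An orthogonal plane with a frame whose two lines have a given type has $(s-\epsilon)/4$ such frames, where $s\equiv\epsilon=\pm1\pmod4$.
Thus Theorem \ref{thm:frames} applies in the following cases:
\begin{itemize}
\item $\PP$ is the set of all non-degenerate lines, and $W$ is hermitian or $|\FF|\geq5$;
\item $W$ is orthogonal, $|\FF|\geq7$, and $\PP$ is the set of lines of one type.
\end{itemize}
The next lemma shows that these bounds on $|\FF|$ are sharp.
For $n$ even, let $D_f^+$ be the hyperplane of $D_f$ made of the even sign changes.

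\begin{lemma}\label{lm:noframes}
Let $W$ be orthogonal.
Put $E_f=D_f$ for all frames $f$, or else assume that $n\geq6$ is even and put $E_f=D_f^+$ for all $f$.
\begin{enumerate}
\item If $|\FF|=5$, no non-zero cycle is supported on the groups $E_f$ with $f$ of constant type.
\item If $|\FF|=3$, no non-zero cycle is supported on the groups $E_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f=\{a_1,\dots,a_n\}$, let $\chi_{ij}$ be the product of the signs on $a_i$ and $a_j$.
These characters of $E_f$ are nontrivial and pairwise distinct.
So the common eigenspaces of a hyperplane $F$ of $E_f$, lifted to the orthogonal group, are the lines of $f$, except that $a_i$ and $a_j$ merge when $F=\ker\chi_{ij}$.
Consequently, if $F$ lies in a second group $E_{f'}$, then $F=\ker\chi_{ij}$ for some $i,j$, and $f'$ differs from $f$ only in the plane $a_i+a_j$.
Over $\FF_5$ that plane has no second frame of the same constant type, so (1) follows from \eqref{eq:second}.

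Over $\FF_3$, the plane $a_i+a_j$ has a second frame only if $a_i$ and $a_j$ have the same type.
That frame is then unique, and both of its lines have the opposite type.
Suppose that $\zeta\neq0$ is a cycle as in (2), and choose $E=E_f$ and $F$ with $\xi=\partial_F\zeta_E\neq0$.
We may assume that $F=\ker\chi_{12}$.
Then $\xi=-\partial_F\zeta_{E'}$, where $E'=E_{f'}$ comes from the second frame of $a_1+a_2$.

Let $z\in F$ be the change of sign on $a_1+a_2$.
By Lemma \ref{lm:split}, $\partial_Y\xi\neq0$ for some hyperplane $Y$ of $F$ with $z\notin Y$.
Since $\partial^2\zeta_E=0$, another hyperplane $F_1>Y$ of $E$ has $\partial_{F_1}\zeta_E\neq0$.
As $z\notin F_1$, we get $F_1=\ker\chi_{ij}$ with $i\leq2<j$ and $a_j$ of the same type as $a_1$.
So $Y$ consists of the elements of $F$ with equal signs on $a_1+a_2$ and $a_j$.
The same argument in $E'$ describes $Y$ by a line $a_{j'}$, $j'>2$, of the opposite type.
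Then $j\neq j'$ and $\chi_{jj'}$ is trivial on $F=\ker\chi_{12}$, a contradiction.
\end{proof}

\section{The Quillen dimension property on classical groups}

Let $L$ be a classical group with natural module $V$ of dimension $N$.
By our convention, $N=3$ or $N\geq5$.
In auxiliary statements we also allow $\POm_3(3)$.

If $V$ carries a form, let $\RR=\End(V)$ with the adjoint involution $*$.
In the linear case, let $\RR=\End(V)\times\End(V)^{\mathrm{op}}$, with $*$ exchanging the factors.
Let $K=Z(\RR)$, let $\Gamma$ be the group of ring automorphisms of $\RR$ commuting with $*$, and let $\Gamma_0=C_\Gamma(K)$.
Thus $\Gamma_0$ is $\PGL(V)$ or the projective similarity group.
For $L$ simple we have $\Gamma=\Aut(L)$, except that for $\POm_8^+(q)$ it is the normaliser of $\PSO(V)$, of index $3$ (see \cite[Ch.~2]{KL}).
So every $2$-extension is conjugate to a subgroup of $\Gamma$.

In the linear case, a frame will be any decomposition of $V$ into lines.
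If $L$ is not symplectic, a frame $f$ amounts to $N$ non-zero orthogonal idempotents $e_i=e_i^*$ of $\RR$ with sum $1$.
We call the images in $\Gamma_0$ of the elements $1-2e_i$ \emph{reflections}.
Any $N-1$ of the reflections of $f$ generate $D_f$.
Two reflections are congruent modulo $L$ if $L$ is linear or unitary, or if their lines have the same type.
We say that a subgroup of $\Gamma$ \emph{fixes} $f$ if it fixes each $e_i$, or equivalently centralises $D_f$.

\subsection{Subgroups of maximal rank}
Let $E\leq\Gamma_0$ be an elementary abelian $2$-group.
Commutators of lifts to $\GL(V)$ define an alternating form on $E$.
Let $D$ be its radical, and write $|E:D|=4^j$.
The lifts of a complement to $D$ generate a matrix algebra of degree $2^j$.
Over the algebraic closure, $D$ is represented by diagonal sign matrices in the commutant of this algebra.
Hence $2^j$ divides $N$ and
\begin{equation}\label{eq:rank}
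m_2(E)\leq2j+N/2^j-1.
\end{equation}
For $j\geq1$ this bound is at most $N/2+1$, with equality only if $j=1$ or $N=8$, except that it equals $6$ for $(N,j)=(8,3)$.
We say that $E$ is of \emph{tensor type} if $j=1$, $N\neq8$ and $m_2(E)=N/2+1$.
It is of \emph{extraspecial type} if $(N,j)=(8,3)$.

\begin{lemma}\label{lm:ranks}
Let $L\leq H\leq\Gamma_0$, and let $E\leq H$ be elementary abelian of rank $m_2(H)$.
\begin{enumerate}
\item If $L$ is symplectic, then $E$ is of tensor type when $N\neq8$, and of extraspecial type when $N=8$.
\item If $L$ is not symplectic and $H$ contains a reflection, then $E=D_f$ for a frame $f$.
\item In the remaining cases $m_2(H)=N-2$.
If moreover $L$ is orthogonal, then $N$ is even, and $E=D_f^+$ for a frame $f$, or $N=6$ and $E$ is of tensor type, or $E$ is of extraspecial type.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\overline V$ be the extension of $V$ to the algebraic closure.
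Suppose first that $V$ is orthogonal or symplectic and $j=0$.
The preimage $\widetilde E$ of $E$ in the isometry group of $\overline V$ is abelian, and $\Omega_1(\widetilde E)$ has index at most $2$ in it.
If this index is $2$, or if $V$ is symplectic, the common eigenspaces of $\Omega_1(\widetilde E)$ have even dimension, so $m_2(E)\leq N/2$.
Otherwise $E$ lies in the group of a frame of $\overline V$.

In the symplectic case, tensor decompositions give subgroups $\PSL_2(q)\times\PO_{N/2}(q)\leq L$, and $\PSL_2(q)^3\leq L$ if $N=8$.
Their $2$-ranks are at least $N/2+1$ and $6$.
So (1) follows from \eqref{eq:rank} and the previous paragraph.

In the other cases, given a reflection $\rho$, there is a frame with $N-1$ reflections congruent to $\rho$ modulo $L$.
For this frame $D_f\leq L\gen\rho$.
Thus $m_2(H)\geq N-2$, and $m_2(H)\geq N-1$ if $H$ contains a reflection.

Conversely, let $m_2(E)\geq N-1$.
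By \eqref{eq:rank}, $E$ is the full group of sign changes of a decomposition of $\overline V$ into lines.
A single sign change is represented by a similarity of $V$ whose eigenvalues have multiplicities $1$ and $N-1$.
These eigenvalues are rational, so we may scale them to $-1$ and $1$.
The multiplier is then $1$, because $N-1>N/2$.
So these elements are reflections and $E=D_f$.
This gives (2) and the first part of (3).

Finally, let $L$ be orthogonal in (3).
For odd $N$, the group $L$ contains the reflections of one type, so $N$ is even.
If $j\geq1$, then \eqref{eq:rank} leaves the last two possibilities.
If $j=0$, then $E$ is a hyperplane, containing no reflection, of the group of a frame $f$ of $\overline V$.
So $E=D_f^+$.
The planes spanned by two lines of $f$ are rational because $2\neq N-2$, and hence so is $f$.
\end{proof}

Now let $B\leq\Gamma$ be an elementary abelian $2$-group with $B\cap\Gamma_0=1$.
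Galois descent gives $\RR=\RR^B\otimes_{K^B}K$.
The ring $K^B$ is a field unless $L$ is linear and $B$ is trivial or generated by a field involution.
When it is a field, $\RR^B=\End(W_B)$ for an $N$-dimensional space $W_B$ over $K^B$, and $*$ is adjoint to a form on $W_B$ (see \cite[Ch.~I]{KMRT}).
Then $C_{\Gamma_0}(B)$ is the projective similarity group of $W_B$, its unipotent elements lie in $L$, and the frames fixed by $B$ are the frames of $W_B$.
If $B=1$ then $W_B=V$.
The other possibilities are as follows, where ``bilinear'' means orthogonal or symplectic.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
$L$ & $B$ & $W_B$\\
\hline
orthogonal or symplectic & order $2$ & of the same kind, over $\FF_{\sqrt q}$\\
linear or unitary & graph & bilinear over $\FF_q$\\
linear & graph-field & hermitian over $\FF_q$\\
linear & order $4$ & bilinear over $\FF_{\sqrt q}$\\
\hline
\end{tabular}
\end{center}
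Cases (1) and (2) of Theorem \ref{thm:main} say precisely that $W_B$ is bilinear over $\FF_3$ for some such $B\leq G$.
If $L$ is orthogonal and $B\neq1$, all non-degenerate lines of $W_B$ have the same type in $V$, since $\FF_{\sqrt q}$ consists of squares of $\FF_q$.

\begin{lemma}\label{lm:fixed}
Suppose that $L$ is not symplectic.
After changing $B$ without changing $LB$ or $|B|$, we may assume that $B$ fixes a frame $f$ with $|D_f:D_f\cap L|\leq2$.
\end{lemma}

\begin{proof}
For $B=1$ see the proof of Lemma \ref{lm:ranks}.
For $B\neq1$, the reflections of a fixed frame are congruent modulo $L$, so any fixed frame will do.
One exists unless $W_B$ is symplectic.
In that case $B=\gen\theta\times B_1$, where $\theta$ acts on $K$ as $*$ does.
Choose $s\in\Sp(W_B)$ with $s^2=-1$.
It gives an involution of $C_L(B)$, and $s^*=-s$.
Replacing $\theta$ by $\theta s$ therefore changes the $K$-linear involution $\theta\circ*$ of $\RR$ from symplectic to orthogonal type.
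The new $W_B$ is orthogonal.
\end{proof}

\subsection{The groups that satisfy $\QD_2$}

\begin{proposition}\label{prop:classpos}
If $L$ is classical and $G$ is a $2$-extension not listed in Theorem \ref{thm:main}, then $G$ satisfies $\QD_2$.
\end{proposition}

\begin{proof}
\emph{Case 1: $L$ is orthogonal and $q=5$.}
After conjugation, $\PSO(V)\leq G$.
Since $G/L$ is abelian, $G\leq\Gamma=\Gamma_0$.
Theorem \ref{thm:frames} gives $Z_{N-1}(\PO(V))\neq0$.
If $G$ contains a reflection, it contains $\PO(V)$ and we are done.
Otherwise $m_2(G)=N-2$, and Lemma \ref{lm:link}(2) gives $Z_{N-2}(\PSO(V))\neq0$.

\smallskip
\emph{Case 2: the other linear, unitary and orthogonal groups.}
Assume that $G\leq\Gamma$.
Let $B\leq G$ be elementary abelian of rank $k$ with $B\cap\Gamma_0=1$, and suppose that it fixes a frame $f$.
Put $H=LD_fB$.
We claim that
\begin{equation}\label{eq:claim}
Z_{N-1+k}(H)\neq0.
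\end{equation}
If $K^B$ is not a field, $D_fB$ acts faithfully on the group of unitriangular matrices defined by an ordering of $f$, and Lemma \ref{lm:known}(4) applies.
If $L$ is orthogonal and $B=1$, then $q\geq7$, and we apply Theorem \ref{thm:frames} to the lines whose reflections lie in $H$.

In the remaining cases we use Lemma \ref{lm:glue}.
Let $\EE$ consist of the elementary abelian subgroups $E$ of $H$ of rank $N-1+k$, and put $D(E)=E\cap\Gamma_0$.
By Lemma \ref{lm:ranks}, $D(E)$ is the group of a frame.
If $B'$ is a complement to $D(E)$, the reflections it centralises are all congruent modulo $L$, so they all lie in $H$.
Thus $\EE_{B'}$ corresponds to the set of all frames of $W_{B'}$.
This space is hermitian, or orthogonal over a field with at least $5$ elements.
So (a) holds by Theorem \ref{thm:frames}.

Condition (b) matters only for $k=2$, when $L$ is linear and $\sqrt q\geq5$.
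Let $\theta$ be the graph involution in $B'$, and let $b$ be one of its other two involutions.
There are $\sqrt q\pm1\geq4$ elements $c\in K$ fixed by $b$ with $cc^*=1$.
Choose one with $c\neq\pm1$, and put $s=ce_1+c^{-1}e_2+e_3+\dots+e_N$, using the idempotents of $D(E)$.
This gives an element of $L\setminus E$ that centralises $D(E)\gen b$ and is inverted by $\theta$.
So $D(E)\gen{b,\theta s}$ is a second member of $\EE$ containing $D(E)\gen b$.
This proves (b), and hence \eqref{eq:claim}.

Now take $E\leq G$ of maximal rank and write $E=(E\cap\Gamma_0)\times B$, with $B$ of rank $k$.
If $E\cap\Gamma_0$ has rank $N-1$, it is some $D_f$, and \eqref{eq:claim} finishes the proof.
Otherwise $m_2(G)\leq N-2+k$.
Choose $B$ and $f$ as in Lemma \ref{lm:fixed}.
Then $LB$ has index $2$ in $H$, so \eqref{eq:claim} and Lemma \ref{lm:link}(2) give $Z_{N-2+k}(LB)\neq0$, as required.

\smallskip
\emph{Case 3: $L$ is symplectic.}
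Here $q\geq5$ and $N=2n$.
Suppose first that $G\leq\Gamma_0$.
If $N=8$, then $m_2(G)=6$, and $G$ contains $\PSL_2(q)^3$ with $q\geq7$, or $\PGL_2(5)^3$.
These groups satisfy $\QD_2$ by the previous cases.

If $N\neq8$, then $m_2(G)=n+1$.
Consider the subgroups $Q\widetilde D\leq\Sp(V)$, where $Q\ni-1$ is quaternion of order $8$, and $\widetilde D$ is the group of sign changes of an orthogonal decomposition of $V$ into $Q$-invariant planes.
Let $\EE$ be the set of their images $E$ in $L$, with $D(E)$ the image of the centre $\widetilde D$.
Every complement to $D(E)$ lifts to such a quaternion group.
For a given $Q$ we have $V=V_0\otimes W$, where $V_0$ is the faithful two-dimensional $Q$-module and $W$ is orthogonal.
The decompositions in question are the frames of $W$, so Theorem \ref{thm:frames} gives condition (a) of Lemma \ref{lm:glue}.

For (b), let $Q=\gen{x,y}$, and let $s$ act as $x$ on the first plane and trivially on the others.
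Then $\gen{x,ys}\widetilde D$ gives a second member of $\EE$ containing the image of $\gen x\widetilde D$.
Hence $Z_{n+1}(L)\neq0$.

Finally, if $G\not\leq\Gamma_0$, it contains a field involution $\phi$, and $\sqrt q\geq5$.
Tensor decompositions of $W_{\gen\phi}$ give a subgroup $\PSL_2(q)\gen\phi\times\PO_n(\sqrt q)$ if $N\neq8$, and $\PSL_2(q)\gen\phi\times\PGL_2(\sqrt q)^2$ if $N=8$.
It satisfies $\QD_2$ by Cases 1 and 2 and Theorem \ref{thm:frames}.
Its $2$-rank is $m_2(\Gamma_0)+1\geq m_2(G)$.
\end{proof}

\subsection{The groups that fail $\QD_2$}

\begin{lemma}\label{lm:extra}
Let $V$ be orthogonal or symplectic of dimension $8$.
Let $\zeta\in Z_6(\Gamma_0)$ with $q=3$, or $\zeta\in Z_6(L)$ with $q=5$.
Then the support of $\zeta$ contains no subgroup of extraspecial type.
\end{lemma}

\begin{proof}
Let $E$ be such a subgroup, and choose similarities $u_x$ lifting its elements $x$.
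They are weight vectors for the $64$ characters of $E$, so they form a basis of $\End(V)$.
The hyperplanes of $E$ are the subgroups $e^\perp$, with $1\neq e\in E$.
An element centralising $e^\perp$ lifts to a weight vector for $e^\perp$.
It is therefore represented by $u_x(a+bu)$, where $u=u_e$, $x\in E$ and $a,b\in\FF_q$.

If $q=5$, take all lifts to be isometries.
Then $u^2=\pm1$ and $u^*=\pm u$, and $(a+bu)^*(a+bu)=1$ forces $a^2+b^2=1$.
In $\FF_5$ this implies $ab=0$.
So $C_L(e^\perp)=E$ for every $e$, contrary to \eqref{eq:second}.

If $q=3$, the multiplier defines a homomorphism $\mu:\Gamma_0\to\{\pm1\}$.
The element $1\pm u$ is invertible only if $u^2=-1$, and then
\[ (1\pm u)^*(1\pm u)=1+\mu(e)\pm(1-\mu(e))u.\]
So it is a similarity only if $\mu(e)=1$, and then its multiplier is $-1$.
By \eqref{eq:second}, $\mu(e)=1$ whenever $\partial_{e^\perp}\zeta_E\neq0$.
These elements $e$ generate $E$ by Lemma \ref{lm:split}.
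Hence $\mu$ is trivial on every member of the support of extraspecial type.

However, a second member $E'$ of the support containing $e^\perp$ has $j\geq2$ and rank $6$, so it is of extraspecial type by \eqref{eq:rank}.
It contains an element $u_x(1\pm u)$, of multiplier $-1$.
This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:three}
Let $V$ be orthogonal or symplectic over $\FF_3$, with $N=3$ or $N\geq5$.
Every group $H$ with $L\leq H\leq\Gamma_0$ fails $\QD_2$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lm:ranks}, \ref{lm:extra} and \ref{lm:noframes}(2), it suffices to exclude a subgroup $E$ of tensor type from the support of a cycle.
Put $n=N/2$, so $n=3$ or $n\geq5$.
Lemma \ref{lm:link}(1), applied to the radical of $E$, gives a four-group $B$ with non-commuting lifts and $Z_{n-1}(C_H(B)/B)\neq0$.

These lifts generate a $*$-stable algebra $M_2(\FF_3)$.
Its commutant is $\End(W)$, for an $n$-dimensional space $W$ with a bilinear form.
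Since $B$ is self-centralising in $\PGL_2(3)$, the group $C_H(B)/B$ embeds in the projective similarity group of $W$.
By Lemma \ref{lm:ranks}, $W$ is orthogonal and all subgroups of rank $n-1$ come from frames.
This contradicts Lemma \ref{lm:noframes}(2).
\end{proof}

\begin{proposition}\label{prop:classneg}
If $L$ is classical, the groups $G$ listed in Theorem \ref{thm:main} fail $\QD_2$.
\end{proposition}

\begin{proof}
Assume that $G\leq\Gamma$, and put $G_0=G\cap\Gamma_0$ and $|G:G_0|=2^k$.

\emph{Cases (1) and (2).}
It suffices to prove that $m_2(G)=m_2(G_0)+k$.
Indeed, if $G$ then satisfied $\QD_2$, so would $C_{G_0}(B)$ for some complement $B$, by Lemma \ref{lm:link}(2).
This contradicts Proposition \ref{prop:three} for $W_B$.

We may assume that $k\geq1$.
For symplectic $L$ the rank formula follows from Lemma \ref{lm:ranks}(1), applied to $V$ and $W_B$.
Otherwise take a complement $B$ and a frame $f$ as in Lemma \ref{lm:fixed}.
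The subgroup $(D_f\cap G_0)B$ proves the formula if $G_0$ contains no reflection, or if $D_f\leq G_0$.
One of these holds if $L$ is linear or unitary.
If $L$ is orthogonal and $N$ is odd, then $D_f\leq L$, since $f$ has constant type and $D_f$ is generated by products of two reflections.

There remains the case where $L$ is orthogonal, $N$ is even, $q=9$, and $G$ contains a reflection $\rho$.
Since $f$ has constant type, $V$ has square discriminant.
So $\Gamma_0/L$ is dihedral of order $8$, and the two types of reflections give two conjugate non-central involutions in it \cite[Prop.~2.7.3]{KL}.
An element $\delta$ of order $4$ in $\Gamma_0/L$ exchanges the types and is inverted by $\rho$.
For $t\in G\setminus G_0$, one of the cosets $tL$ and $t\rho L$ therefore commutes with $\delta$.
This coset contains an involution $t_0$, as $G$ is a $2$-extension.
Now $t_0$ fixes a frame of constant type.
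Its conjugate by a lift of $\delta$ also lies in $G$, and fixes a frame of the other constant type.
The group of one of these two frames lies in $G_0$, and the formula follows.

\smallskip
\emph{Case (3).}
The group $\PSp_8(5)$ fails $\QD_2$ by Lemmas \ref{lm:ranks} and \ref{lm:extra}.
Let $L$ be orthogonal.
As $\PSO(V)\not\leq G$, no product of two reflections of different types lies in $G$.
So $f$ has constant type whenever $D_f$ or $D_f^+$ lies in $G$.
By Lemmas \ref{lm:ranks} and \ref{lm:noframes}(1), we need only exclude the tensor and extraspecial types, when $N$ is $6$ or $8$ and $G$ contains no reflection.
Since $L\neq\PSO(V)$, the discriminant is a square and $V$ has plus type.

If $N=8$, the involutions of the dihedral group $\Gamma_0/L$ are the two reflection cosets and the three triality conjugates of the generator of $\PSO(V)/L$.
Hence $G=L$, and Lemma \ref{lm:extra} applies.

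If $N=6$, suppose that $E\leq G$ is of tensor type.
Its preimage in the orthogonal group of $\overline V$ is non-abelian, so it contains an element $u$ with $u^2=-1$.
The eigenspaces of $u$ are complementary totally singular $3$-spaces, and hence belong to different families.
The Frobenius map sends $u$ to $\pm u$ and preserves each family, so it fixes both eigenspaces.
The eigenvalues are $\pm2\in\FF_5$.
Thus $u\in\mathrm{SO}(V)$, and its spinor norm is the non-square $2^3$.
This gives $\PSO(V)\leq G$, a contradiction.
\end{proof}

\section{The Quillen dimension property on exceptional groups}

\subsection{Cases ${}^2G_2(q)$, ${}^3D_4(q)$, and graph-field extensions of $G_2(q)$}

\begin{proposition}\label{prop:small}
Every $2$-extension of ${}^3D_4(q)$ satisfies $\QD_2$.
For $q=3^{2a+1}$, the group ${}^2G_2(q)'$ and the extension of $G_2(q)$ by a graph-field involution satisfy $\QD_2$ if and only if $q>3$.
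\end{proposition}

\begin{proof}
Call a group of $2$-rank $3$ \emph{thick} if every hyperplane of an elementary abelian subgroup of order $8$ lies in a second such subgroup.
Thick groups satisfy $\QD_2$ by Lemma \ref{lm:glue} with $d=0$.

The Sylow $2$-subgroups of ${}^2G_2(q)$ are elementary abelian of order $8$.
The centraliser of a four-group is its direct product with a dihedral group of order $(q+1)/2$ (see \cite{Kle}).
So a four-group lies in $(q+1)/4$ Sylow $2$-subgroups.
Thus ${}^2G_2(q)$ is thick for $q>3$, while ${}^2G_2(3)$ and ${}^2G_2(3)'$ fail $\QD_2$ by \eqref{eq:second}.

In ${}^3D_4(q)$, an involution $z$ has centraliser $C=(\SL_2(q^3)\circ\SL_2(q)).2$, with $C/\SL_2(q)\cong\PGL_2(q^3)$ \cite[Table 4.5.1]{GLS}.
In particular, the $2$-rank is $3$.
Let $E=\gen{z,y,x}$ have rank $3$ and let $F=\gen{z,y}$.
In $\PGL_2(q^3)$, the image of $y$ lies in a cyclic group of order $q^3\pm1$ inverted by $x$.
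Its odd part is nontrivial and lifts uniquely to $\SL_2(q^3)$.
A generator $s$ of this lift is centralised by $F$ and inverted by $x$.
So $F\gen{xs}$ is a second subgroup of rank $3$, and ${}^3D_4(q)$ is thick for all odd $q$.

Finally, let $G=L\gen t$ be ${}^3D_4(q)$ extended by a field involution, or $G_2(q)$ extended by a graph-field involution.
By Proposition \ref{prop:field}, the centraliser in $L$ of every involution of $G\setminus L$ is ${}^3D_4(\sqrt q)$ or ${}^2G_2(q)$, respectively.
So $m_2(G)=4$.
If $E$ has rank $4$, each hyperplane other than $E\cap L$ is $F\times\gen{t'}$, with $t'\notin L$ and $F$ a four-group of $C_L(t')$.
When these centralisers are thick, Lemma \ref{lm:glue} applies with $d=0$.
For $G_2(3).2$, Lemma \ref{lm:link}(2) shows that $\QD_2$ fails.
\end{proof}

\subsection{The remaining groups that satisfy $\QD_2$}
Let $\GG$ be the adjoint algebraic group of type $G_2$, $F_4$, $E_6$, $E_7$ or $E_8$, with rank $l$, maximal torus $T$ and Chevalley generators $x_\alpha(c)$.
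Consider the commuting maps
\[ \theta:x_\alpha(c)\mapsto x_{-\alpha}(-c),\qquad \phi_s:x_\alpha(c)\mapsto x_\alpha(c^s).\]
The Chevalley involution $\theta$ inverts $T$.
Put $\sigma=\phi_q$ if $\epsilon=1$ and $\sigma=\theta\phi_q$ if $\epsilon=-1$.
Let $L$ be generated by the unipotent elements of $\GG^\sigma=\Inndiag(L)$.
If $\epsilon=1$ and $q$ is a square, put $\phi=\phi_{\sqrt q}$; otherwise omit $\phi$ in what follows.

In type $E_6$ we have $L=E_6^\epsilon(q)$, and $\theta$ is a graph involution.
In the other types, $\theta$ is conjugation by the Tits representative of the longest element $-1$ of the Weyl group, by \cite[Prop.~9.3.5]{Springer}.
Its representative in the simply connected group is fixed by both $\phi_q$ and $\theta$.
So $\theta\in L$, and by Lang's theorem both signs give the same simple group.
In these types we choose $\epsilon$ with $q\equiv\epsilon\pmod4$.

\begin{lemma}\label{lm:subsystem}
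Let $B\leq\gen{\theta,\phi}$ have rank $k$.
Put $s=q$ if $B\leq\gen\theta$, and $s=\sqrt q$ otherwise.
Then $m_2(LB)\geq l+k$.
Moreover, $Z_{l+k}(LB)\neq0$ unless $\theta\in B$ and $s=3$.
\end{lemma}

\begin{proof}
In the five types, take the closed subsystem $A_2$, $A_2\widetilde A_2$, $A_2^3$, $A_5A_2$ or $A_2^4$, respectively.
It spans a sublattice of odd index in the root lattice, so the subsystem subgroup has centre of odd order.
We obtain a homomorphism $H_1\times\dots\times H_h\to L$ with central kernel of odd order.
Here $H_i=\SL_3^\epsilon(q)$, except that $H_1=\SL_6^\epsilon(q)/\{\pm1\}$ in type $E_7$.
On each factor $\theta$ acts as the inverse transpose, and $\phi$ acts on matrix entries.

This gives a homomorphism $(H_1\rtimes B)\times\prod_{i\geq2}C_{H_i}(B)\to LB$.
Its kernel has odd order, since $B$ induces outer automorphisms on $\overline H_1=H_1/Z(H_1)$.
Modulo a normal subgroup of odd order, its image is
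\[ \overline H_1B\times C^{h-1},\]
where $C=\PGL_2(s)$ if $\theta\in B$, and $C=\PSL_3^\pm(s)$ otherwise.

The group $\overline H_1$ contains the reflections.
In dimension $6$ this holds because $q\equiv\epsilon\pmod4$, so that $\sqrt{-1}\,\diag(-1,1,\dots,1)\in\SL_6^\epsilon(q)$.
As $B$ fixes the standard frame and $m_2(C)=2$, the displayed group has $2$-rank $l+k$.
Unless $\theta\in B$ and $s=3$, its factors satisfy $\QD_2$ by Proposition \ref{prop:classpos}.
\end{proof}

\begin{proposition}\label{prop:excpos}
If $L$ is exceptional and $G$ is a $2$-extension not listed in Theorem \ref{thm:main}, then $G$ satisfies $\QD_2$.
\end{proposition}

\begin{proof}
The outer automorphism group of ${}^2G_2(q)'$ has odd order.
By Proposition \ref{prop:small}, we may assume that $L$ is as above and that $G$ is not a graph-field extension of $G_2(q)$.

In type $E_6$, the group $\Outdiag(L)$ has odd order, so $G$ is conjugate to some $LB$ with $B\leq\gen{\theta,\phi}$.
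Theorem \ref{thm:CS} gives $m_2(G)\leq6+m_2(B)$, and Lemma \ref{lm:subsystem} applies.

In the other types, if $G\leq\Inndiag(L)$, then $m_2(G)\leq l+1$ and we use $B=\gen\theta$.
Otherwise we may assume that $\phi\in G$.
Then $m_2(G)\leq l+2$ and we use $B=\gen{\theta,\phi}$.
\end{proof}

\subsection{The remaining groups that fail $\QD_2$}
Let $\GG$ be of type $G_2$, $F_4$, $E_7$ or $E_8$.
Put $T_2=\{t\in T:t^2=1\}$ and $A=T_2\times\gen\theta$.
This subgroup has rank $l+1$ and lies in $\GG^\sigma$.

\begin{lemma}\label{lm:centralisers}
We have $C_\GG(A)=A$.
For every hyperplane $F$ of $A$, we have $C_\GG(F)=S_FA$, where $S_F$ is a torus, possibly trivial, inverted by $A\setminus F$.
In characteristic $3$, the map $\theta\phi_3$ acts on $S_F$ by $s\mapsto s^{-3}$.
\end{lemma}

\begin{proof}
The character group $Y$ of $T_2$ is the root lattice modulo $2$.
No root is zero in $Y$, and the kernel of the Weyl group on $Y$ is $\{\pm1\}$.
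Thus $C_\GG(T_2)=T\gen\theta$.
This proves the first assertion and the case $F=T_2$.

For $0\neq y\in Y$, let $\Phi_y$ be the set of roots with image $y$.
Let $\mathcal W_y$ be the group of Weyl elements acting trivially on $Y/\gen y$.
They act on $Y$ by $x\mapsto x+c(x)y$, for linear forms $c$ with $c(y)=0$.
We claim that $\Phi_y$ has type $A_1^d$ for some $d\geq0$, and that $\mathcal W_y$ is generated by $-1$ and the reflections in $\Phi_y$.
\begin{itemize}
\item In type $G_2$, each $\Phi_y$ consists of two orthogonal pairs of roots, and there is only one non-zero $c$.
\item In type $F_4$, the long roots map onto the non-zero vectors of an invariant plane $Y_0$, and the twelve pairs of short roots map bijectively onto $Y\setminus Y_0$.
If $y\in Y_0$, then $\Phi_y$ has type $A_1^4$, and its Weyl group induces all eight maps above.
If $y\notin Y_0$, then $c$ must vanish on $Y_0+\gen y$, which leaves only the reflection.
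\item In types $E_7$ and $E_8$, the Weyl group preserves the quadratic form $\kappa(x)=(x,x)/2$ on $Y$.
The pairs of roots correspond to the non-radical vectors with $\kappa=1$, and no non-zero radical vector has $\kappa=0$ (see \cite[Ch.~VI, \S4, Exercises]{Bou}).
If $c\neq0$, invariance gives $(x,y)=\kappa(y)$ whenever $c(x)=1$, so $(\cdot,y)=\kappa(y)c$.
Hence $y$ is the image of a root and the map is its reflection.
\end{itemize}
This proves the claim.

A hyperplane $F\neq T_2$ has the form $\ker y\times\gen{\theta h}$, with $h\in T_2$.
By the claim, $C_\GG(\ker y)=\mathbf M\gen\theta$, where $\mathbf M$ is the product of $T$ and $d$ commuting root subgroups of type $A_1$.
On each corresponding $\SL_2$, the fixed points of $\theta h$ form the torus of matrices
\[ \begin{pmatrix}a&b\\-b&a\end{pmatrix}\ \text{ if } y(h)=1,\qquad \begin{pmatrix}a&b\\b&a\end{pmatrix}\ \text{ if } y(h)=-1.\]
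Let $S_F$ be the product of the images of these tori.
It is inverted by $T_2\setminus\ker y$.
In each factor of $\mathbf M/Z(\mathbf M)\cong\PGL_2^d$, the fixed points of $\theta h$ are generated by this torus and $\diag(1,-1)$.
So $C_{\mathbf M}(\theta h)\subseteq S_FT$, and therefore $C_{\mathbf M}(\theta h)=S_FT_2$.
This gives $C_\GG(F)=S_FA$.

In characteristic $3$, the first torus is centralised by $\theta$ and is non-split over $\FF_3$.
The second is inverted by $\theta$ and is split.
In both cases $\theta\phi_3$ acts as $s\mapsto s^{-3}$.
\end{proof}

\begin{proposition}\label{prop:excthree}
Let $L$ be $G_2(3)$, $F_4(3)$, $E_7(3)$ or $E_8(3)$.
Then $L$ and $\Inndiag(L)$ fail $\QD_2$.
\end{proposition}

\begin{proof}
Here $\sigma=\theta\phi_3$.
Both groups have $2$-rank $l+1$, by Theorem \ref{thm:CS} and Lemma \ref{lm:subsystem}.
Suppose that $0\neq\zeta\in Z_{l+1}(\GG^\sigma)$, and let $E$ be in its support.
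By Theorem \ref{thm:CS}, $E=gAg^{-1}$ for some $g\in\GG$.
Since $\sigma$ fixes $A$ and $E$ pointwise, the element $e=\sigma(g)g^{-1}$ lies in $C_\GG(E)=E$.

Let $F$ be a hyperplane of $E$, let $x\in E\setminus F$, and put $S=C_\GG(F)^\circ$.
By Lemma \ref{lm:centralisers}, $C_\GG(F)=SE$ and $\sigma(s)=es^{-3}e^{-1}$ for $s\in S$.
The involutions of $S$ centralise both $E$ and $S$, so they lie in $F$.
It follows that the elementary abelian subgroups of $\GG^\sigma$ of rank $l+1$ containing $F$ are the groups $F\gen{xs}$, with $s\in S^\sigma$.

If $e\notin F$, then $\sigma(s)=s^3$, so $S^\sigma\leq F$ and $E$ is the only such subgroup.
Hence $\partial_F\zeta_E=0$ whenever $e\notin F$.
By Lemma \ref{lm:split}, $e=1$.
We have shown that $\sigma(g)=g$ whenever $gAg^{-1}$ is in the support of $\zeta$.

By \eqref{eq:second}, for some $F$ the support contains a group $E'=F\gen{xs}\neq E$.
Then $s^2\neq1$.
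Choose $u\in S$ with $u^{-2}=s$, so that $E'=(ug)A(ug)^{-1}$.
But
\[ \sigma(ug)(ug)^{-1}=\sigma(u)u^{-1}=u^{-4}=s^2\neq1,\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:exc}]
In view of Propositions \ref{prop:classpos}, \ref{prop:classneg}, \ref{prop:small}, \ref{prop:excpos} and \ref{prop:excthree}, three families of failures remain.
In each we give a subgroup $G_0$ of index $2$ with $m_2(G)=m_2(G_0)+1$; these ranks come from Theorem \ref{thm:CS} and Lemma \ref{lm:subsystem}.
If $G$ satisfied $\QD_2$, Lemma \ref{lm:link}(2) would give an involution $t\in G\setminus G_0$ such that $C_{G_0}(t)$ has $2$-rank $m_2(G_0)$ and satisfies $\QD_2$.

For $G=E_6^\epsilon(3)\gen\theta$, take $G_0=L$, of $2$-rank $6$.
By \cite[Table 4.5.1]{GLS}, $C_L(t)$ is $F_4(3)$ or $\Inndiag(\PSp_8(3))$.
The first has $2$-rank $5$, and the second fails $\QD_2$ by Proposition \ref{prop:three}.

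For $G=E_6(9)\gen{\theta,\phi}$, take $G_0=L\gen\theta$.
By Proposition \ref{prop:field}, $t$ is conjugate to $\phi$ or $\theta\phi$.
So $C_{G_0}(t)\cong E_6^\pm(3)\gen\theta$, which has just been excluded.

For the other types with $q=9$ and $\phi\in G$, take $G_0=G\cap\Inndiag(L)$.
Then $C_{G_0}(t)$ is one of the groups of Proposition \ref{prop:excthree}.
This proves the theorem.

The corollary is the resulting list.
Note that $\Aut(E_7(9))$ is not a $2$-extension.
Indeed, $\Out(L)$ is abelian, so by Proposition \ref{prop:field} the involutions outside $\Inndiag(L)$ lie in a single coset of $L$.
\end{proof}

\begin{remark}\label{rem:parabolic}
The proof for $E_7(q)$ in \cite[Section 5]{Pit} uses a proper parabolic subgroup of $2$-rank $8$.
No such subgroup exists.
A $2$-subgroup of a proper parabolic subgroup lies in a Levi subgroup, and so it centralises a nontrivial torus.
On the other hand, the subgroups of rank $8$ are self-centralising in $\GG$, by Theorem \ref{thm:CS} and Lemma \ref{lm:centralisers}.
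The proof for graph extensions of $E_6^\epsilon(q)$ has a similar gap.
An automorphism that acts as the inverse transpose on the Levi subgroup of type $A_5$ inverts its central torus, so it sends the parabolic subgroup to its opposite.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Anick} D.J. Anick, Non-commutative graded algebras and their Hilbert series, \emph{J. Algebra} 78 (1982), 120--140.

\bibitem{AS93} M. Aschbacher and S.D. Smith, On Quillen's conjecture for the $p$-groups complex, \emph{Ann. of Math.} 137 (1993), 473--529.

\bibitem{Bou} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, 1968.

\bibitem{Brown} K.S. Brown, Euler characteristics of groups: the $p$-fractional part, \emph{Invent. Math.} 29 (1975), 1--5.

\bibitem{CS} A.M. Cohen and G.M. Seitz, The $r$-rank of the groups of exceptional Lie type, \emph{Indag. Math. (Proceedings)} 90 (1987), 251--259.

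\bibitem{DR} A. D\'iaz Ramos, Quillen's conjecture and unitary groups, arXiv:2303.15613.

\bibitem{GS} E.S. Golod and I.R. Shafarevich, On the class field tower, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 28 (1964), 261--272.

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{Kle} P.B. Kleidman, The maximal subgroups of the Chevalley groups $G_2(q)$ with $q$ odd, the Ree groups ${}^2G_2(q)$, and their automorphism groups, \emph{J. Algebra} 117 (1988), 30--71.

\bibitem{KL} P.B. Kleidman and M.W. Liebeck, \emph{The subgroup structure of the finite classical groups}, Cambridge Univ. Press, 1990.

\bibitem{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The book of involutions}, Amer. Math. Soc., 1998.

\bibitem{OAI} OpenAI, Rational homology and Quillen's conjecture, preprint, 24 September 2026, \texttt{github.com/openai/math}.

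\bibitem{Pit} K.I. Piterman, Maximal subgroups of exceptional groups and Quillen's dimension, \emph{Algebra Number Theory} 18 (2024). Statements and sections are cited from arXiv:2301.02570.

\bibitem{Pit26} K.I. Piterman, Components in characteristic $p$ and Quillen's conjecture, arXiv:2607.27500.

\bibitem{PS} K.I. Piterman and S.D. Smith, Some results on Quillen's conjecture via equivalent-poset techniques, \emph{J. Comb. Algebra} 9 (2025), 265--387.

\bibitem{Qui78} D. Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, \emph{Adv. Math.} 28 (1978), 101--128.

\bibitem{SW} Y. Segev and P. Webb, Extensions of $G$-posets and Quillen's complex, \emph{J. Austral. Math. Soc. Ser. A} 57 (1994), 60--75.

\bibitem{Springer} T.A. Springer, \emph{Linear algebraic groups}, 2nd ed., Birkh\"auser, 1998.

\bibitem{Stanley} R.P. Stanley, Some aspects of groups acting on finite posets, \emph{J. Combin. Theory Ser. A} 32 (1982), 132--161.

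\end{thebibliography}

\end{document}
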